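# Justification of Non-isotropic Phase Equations for a General Reaction-Diffusion Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The K-dV-Burgers equation, the non-isotropic Kuramoto-Sivashinsky equation and the Benney equation are justified, with error bounds, for a general reaction-diffusion system in any dimension, by means of a phase equation that holds to all orders. The last two describe every bounded perturbation of the natural size, and the first, including its inviscid limit, needs no analyticity.

## 1. Introduction

Near the threshold of a phase instability, an oscillating medium is expected to obey a higher-order phase equation such as the Kuramoto-Sivashinsky (K-S) equation [1]. Masutomi and Nozaki [2] obtained non-isotropic equations of this kind for a general reaction-diffusion system. Their renormalization group calculation is formal and gives no estimate of the error.

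For diffusively stable waves, the Burgers and eikonal equations have since been justified [3–5]. Less is known at threshold. Van Baalen [6] justified the K-S equation for even periodic solutions of the one-dimensional complex Ginzburg-Landau (cGL) equation, on part of the Benjamin-Feir line. One-dimensional statements near a sideband instability appear in [3, Ch. 7]. Haas, de Rijk and Schneider [7] noted that the K-dV argument there is only a sketch, and they proved an approximation theorem for the one-dimensional cGL equation and analytic K-dV solutions. To our knowledge, none of the multidimensional threshold equations of [2] has been justified.

In this paper we show that every solution near a modulated wave obeys a scalar phase equation of arbitrary order, with an explicit remainder (Theorems 1 and 2). From it we deduce the K-dV-Burgers, non-isotropic K-S and Benney equations on their full time scales (Theorems 3–5). Each theorem is stated after the argument that proves it.

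## 2. Renormalization at Discrete Times

The method has four steps.

(1) Associate with a phase $\phi$ an approximate profile $\mathcal U[\phi]$ and an approximate rate of change $\mathcal G[\phi]$.

(2) Write the true solution as $U=\mathcal U[\phi]+w$.

(3) At the times $0,T,2T,\dots$, extract the part of $w$ that would not decay, and feed it into $\phi$ as a forcing.

(4) Show that the rest of $w$ contracts, by freezing the phase near each point.

Step (1) is the classical gradient expansion [1], combined with Schneider's mode filters [8]. Absorbing the neutral modes into a phase follows [9], and a phase equation with a forcing chosen a posteriori was used for stable fronts in [10]. Updating a phase at discrete times is also familiar from the theory of noisy travelling waves.

Consider
$$\partial_tU=F(U)+D\nabla^2U,\qquad x=(x_1,x_\perp)\in\mathbb R^d,\tag{2.1}$$
where $F$ is smooth and the eigenvalues of $D$ have positive real parts. Let $U_0(\theta)$ be a non-constant $2\pi$-periodic solution, with $\theta=kx_1-\omega t+\text{const}$. We call such a $\theta$ an *exact phase*. The data $F,D,U_0,k,\omega$ depend smoothly on a parameter vector $\mu$, and either $k\ne0$ or $k\equiv0$. On periodic functions put
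$$\mathcal L(\xi)=\omega\partial_\theta+D[(k\partial_\theta+i\xi_1)^2-|\xi_\perp|^2]+F'(U_0),\qquad \mathcal L=\mathcal L(0).$$
We assume the following at $\mu=0$ only.

**(H1)** Zero is an algebraically simple eigenvalue of $\mathcal L$.

**(H2)** Every solution $e^{i\xi\cdot x+\sigma t}q(\theta)$ of the linearized equation, with $\xi$ real, $q$ periodic and $\operatorname{Re}\sigma\ge0$, is a constant multiple of $U_0'(\theta)$.

Let $\langle\cdot\rangle$ be the mean over $\theta$, and let $\hat U$ be the adjoint null vector with $\langle\hat U\cdot U_0'\rangle=1$. For $|\xi|\le4r$ and $|\mu|\le\mu_0$, the zero eigenvalue continues smoothly to $\lambda(\xi)$. Its right and left eigenfunctions $p(\xi,\theta)$ and $\hat p(\xi,\theta)$ are normalized by $\langle\hat U\cdot p\rangle=\langle\hat p\cdot p\rangle=1$. We fix first $r$ and then $\mu_0$ small, with $8r<|k|$ if $k\neq0$. All constants are uniform in $|\mu|\le\mu_0$.

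Take smooth radial cut-offs $\chi$ and $\zeta$ with values in $[0,1]$. They equal one for $|\xi|\le r$ and $|\xi|\le3r$, and vanish for $|\xi|\ge2r$ and $|\xi|\ge4r$, respectively. Put $\chi_0(\xi)=\chi(2\xi)$. A symbol also denotes its Fourier multiplier, and locally defined symbols are cut off by $\zeta$. We write $\|\cdot\|$ for the supremum norm and for the induced operator norm.

A *phase* $\phi$ is a real function with bounded gradient and spectrum in $|\xi|\le2r$. If a symbol $m$ vanishes to order $j$ at zero, then $\|m\phi\|\le C\|\nabla^j\phi\|$. In particular, higher derivatives of a phase are bounded by lower ones. For $\|\nabla\phi\|\le1$ and a product of $l\ge2$ factors with $j_i\ge1$, we have
$$\prod_i\|\nabla^{j_i}\phi\|\le C\|\nabla\phi\|\,\|\nabla^{j+1}\phi\|\quad\text{if }\sum(j_i-1)\ge j,\tag{2.2}$$
$$\prod_i\|\nabla^{j_i}\phi\|\le C\|\nabla\phi\|\,(\|\nabla\phi\|^n+\|\nabla^n\phi\|)\quad\text{if }\sum j_i\ge n+1,\ n\ge2.\tag{2.3}$$
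To see this, lower the $j_i$ until equality holds and use the Landau-Kolmogorov interpolation inequality. In (2.3) this gives $C\|\nabla\phi\|^{1+n(1-s)}\|\nabla^n\phi\|^s$ with $s=(n+1-l)/(n-1)$. The case $l>n+1$ is immediate.

For a real function $\Theta(x)$ define
$$(P_\Theta\psi)(x)=\int\mathcal F^{-1}[\zeta p](x-y,\Theta(x))\,\psi(y)\,dy,$$
$$(Q_\Theta v)(x)=\int\mathcal F^{-1}[\chi\hat p](x-y,\Theta(y))\cdot v(y)\,dy.$$
Both kernels decay rapidly and are Lipschitz in $\Theta$. Let $S(t)$ be the solution operator of (2.1) linearized about $U_0(\theta)$. Then
$$S(t)P_{\theta(0)}=P_{\theta(t)}e^{t\lambda},\qquad Q_{\theta(t)}S(t)=e^{t\lambda}Q_{\theta(0)},\qquad Q_\theta P_\theta=\chi,\tag{2.4}$$
where $P$ acts on bounded phases. The first two identities are the eigenvalue equations for $p$ and $\hat p$. The third holds for $k\neq0$ because the cut-offs remove all nonzero harmonics of $\hat p\cdot p$, and for $k=0$ because $\hat p\cdot p$ is then independent of $\theta$. Consequently
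$$B(t):=S(t)-P_{\theta(t)}e^{t\lambda}Q_{\theta(0)}\quad\text{satisfies}\quad\chi_0Q_{\theta(t)}B(t)=0.\tag{2.5}$$

We next show that $B(t)$ decays in $L^2$. For $k\ne0$, the Bloch transform turns it into $e^{t\mathcal L(\xi)}(1-\chi\Pi)$, where $|\xi_1|\le|k|/2$ and $\Pi$ is the eigenprojection of $\lambda$. At $\mu=0$, by (H1) and (H2), the operator $e^{\mathcal L(\xi)}(1-\Pi)$ has spectral radius below one for $|\xi|\le r$, and so has $e^{\mathcal L(\xi)}$ for $|\xi|\ge r$. Continuity gives uniform exponential decay for bounded $\xi$ and small $\mu$. For large $\xi$ it follows from the energy estimate in a scalar product that makes $D$ positive. For $k=0$ the same argument applies to the Fourier transform and the Floquet matrices.

Since $B(t)=S(t)(1-P_{\theta(0)}Q_{\theta(0)})$, parabolic smoothing now gives $\|B(t)v\|\le Ce^{-\gamma_0t}\|v\|_{L^2}$ for $t\ge1$, with $\gamma_0>0$.

For bounded $v$, we estimate $B(t)v$ at $x$ by splitting $v(y)$ at $|x-y|=t^2$. The inner part contributes $Ct^de^{-\gamma_0t}\|v\|$. On the outer part, the kernel of $S(t)$ has mass at most $Ce^{Ct-t^2}$. The kernel of $Pe^{t\lambda}Q$ is at most $C(t/|x-y|)^{2d+1}$, by integration by parts in $\xi$, provided that $t\max\operatorname{Re}\lambda\le1$. Hence
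$$\|B(t)\|\le C(t^de^{-\gamma_0t}+e^{Ct-t^2}+t^{-1}).$$
As $\operatorname{Re}\lambda\le0$ at $\mu=0$, we can fix $T$ large and then $\mu_0$ small so that, for every exact phase,
$$\|B(T)\|\le1/4.\tag{2.6}$$

## 3. Phase Equation of Arbitrary Order

Let us seek $U=\mathcal V(x,t,\theta+\phi)$ with $\phi_t=g$. With the last argument of $\mathcal V$ treated as an independent variable, (2.1) becomes
$$\partial_t\mathcal V+(g-\omega)\partial_\theta\mathcal V-D\big(\nabla+(ke_1+\nabla\phi)\partial_\theta\big)^2\mathcal V-F(\mathcal V)=0.\tag{3.1}$$
Expand formally $\mathcal V=U_0+\sum u_j$ and $g=\sum g_j$. Here $u_j$ and $g_j$ are polynomials in the spatial derivatives of $\phi$, with $j$ derivatives in each monomial. The coefficients of $u_j$ are periodic and those of $g_j$ are constant.

Since $\partial_t\partial^\beta\phi=\partial^\beta g$ raises the order, the terms of order $j$ read
$$g_jU_0'-\mathcal Lu_j=\text{terms containing only }u_i,g_i\text{ with }i<j.$$
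By (H1) there is a unique solution with $\langle\hat U\cdot u_j\rangle=0$. The part of (3.1) that is linear in $\phi$ is the eigenvalue problem for $\mathcal L(\xi)$. By uniqueness, the linear parts of the two series are therefore the Taylor series of $p-U_0'$ and of $\lambda$.

Reality and rotational symmetry in $x_\perp$ give
$$\begin{aligned}\lambda={}&-ic\xi_1-D_\parallel\xi_1^2-D_\perp|\xi_\perp|^2-iA\xi_1^3-iG\xi_1|\xi_\perp|^2\\&+E_\parallel\xi_1^4+E_\times\xi_1^2|\xi_\perp|^2+E|\xi_\perp|^4+O(|\xi|^5),\end{aligned}\tag{3.2}$$
with real coefficients. Put $\mathcal M=c+2kD\partial_\theta$, and define $p_1,V,W$, orthogonal to $\hat U$, by
$$\mathcal Lp_1=-\mathcal MU_0',\quad \mathcal LV=(D_\parallel-D)U_0'-\mathcal Mp_1,\quad \mathcal LW=(D_\perp-D)U_0'.$$
The solvability conditions are $c=-2k\langle\hat U\cdot DU_0''\rangle$ and
$$\begin{gathered}D_\perp=\langle\hat U\cdot DU_0'\rangle,\quad D_\parallel=D_\perp+\langle\hat U\cdot\mathcal Mp_1\rangle,\quad E=\langle\hat U\cdot DW\rangle,\\ A=\langle\hat U\cdot(\mathcal MV+Dp_1)\rangle,\quad G=\langle\hat U\cdot(\mathcal MW+Dp_1)\rangle.\end{gathered}\tag{3.3}$$
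The nonlinear part of $g_2$ is $N_\parallel\phi_{x_1}^2+N_\perp|\nabla_\perp\phi|^2$, with $N_\perp=\langle\hat U\cdot DU_0''\rangle$. For $k\neq0$, a linear $\phi$ describes a neighbouring plane wave, so $p_1=\partial_kU_0$, $c=\omega'(k)$, $N_\parallel=-\omega''(k)/2$ and $N_\perp=-\omega'(k)/2k$. These are the coefficients of [2].

Fix $n\ge2$, and let $\mathcal W$ and $\mathcal N$ be the nonlinear parts of $\sum_{j\le n}u_j$ and $\sum_{j\le n}g_j$. We keep the linear parts exact. For a phase $\phi$, with $\Theta=\theta+\phi$, set
$$\mathcal U[\phi]=U_0(\Theta)+P_\Theta\phi-U_0'(\Theta)\phi+\mathcal W[\phi](\Theta),\qquad \mathcal G[\phi]=\lambda\phi+\chi\mathcal N[\phi].\tag{3.4}$$
For $\|\nabla\phi\|\le1$ and a bounded phase $f$,
$$\mathcal U[\phi]=U_0(\Theta)+O(\|\nabla\phi\|),\qquad \mathcal U'[\phi]f=P_\Theta f+O(\|\nabla\phi\|\|f\|).\tag{3.5}$$

Let $R[\phi]$ be the left side of (3.1) for this profile and $g=\mathcal G[\phi]$. We claim that
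$$\|R[\phi]\|\le C\|\nabla\phi\|(\|\nabla\phi\|^n+\|\nabla^n\phi\|).\tag{3.6}$$
Expand $F$ about $U_0$ to degree $n$, with error $O(\|\nabla\phi\|^{n+1})$. The terms constant and linear in $\phi$ vanish exactly. In the other terms, replace each of $\lambda,p,\chi$ by its Taylor polynomial of degree $n$ plus a remainder. The monomials of order at most $n$ cancel by construction. Every surviving term has at least two factors, each differentiated, and at least $n+1$ derivatives in all. Thus (2.3) gives (3.6).

Now let $U(0)=\mathcal U[\phi_0]+w_0$, where $\|\nabla\phi_0\|<\delta$ and $w_0$ is continuous with $\|w_0\|\le\delta$. Put $t_l=lT$, $w=U-\mathcal U[\phi]$ and $w_l=w(t_l)$. On $[t_l,t_{l+1})$ we define $\phi$, continuous in time, by
$$\phi_t=\mathcal G[\phi]+f,\qquad f(t)=T^{-1}e^{(t-t_l)\lambda}Q_{\Theta(t_l)}w_l.\tag{3.7}$$
This is an ordinary differential equation for $\phi-\phi_0$ in the Banach space of bounded phases. We follow it while $\|\nabla\phi\|<\delta$. The remainder satisfies
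$$w_t=D\nabla^2w+F(\mathcal U+w)-F(\mathcal U)-R[\phi]-\mathcal U'[\phi]f.\tag{3.8}$$
Let $R_l=\sup\|R[\phi]\|$ and $q_l=\|w_l\|+\sup\|\nabla\phi\|$, with suprema over the elapsed part of the interval. Then $R_l\le Cq_l^2$. For small $\delta$, Gronwall's inequality gives $\|w\|\le C(\|w_l\|+R_l)$, so $U$ exists as long as $\phi$ does.

Fix a point $x_0$, and let $\tilde\theta$ be the exact phase that equals $\Theta$ at $(x_0,t_l)$. Since $|\nabla\phi|+|\phi_t|\le Cq_l$,
$$|\Theta-\tilde\theta|\le Cq_l(1+|x-x_0|).$$
Define $\tilde f$ as in (3.7) with $\tilde\theta$ in place of $\Theta$. Let $\tilde w$ solve the equation linearized about $U_0(\tilde\theta)$, with source $-P_{\tilde\theta}\tilde f$ and $\tilde w(t_l)=w_l$. Duhamel's formula and (2.4) give $\tilde w(t_{l+1})=B(T)w_l$.

By (3.5) and (3.8), $w-\tilde w$ solves the same linear equation with zero data and a source bounded by $C(q_l\|w_l\|+R_l)(1+|x-x_0|)$. The linear evolution over time $T$ is bounded in the supremum norm with this weight. Therefore
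$$|w_{l+1}-B(T)w_l|(x)\le C(q_l\|w_l\|+R_l)(1+|x-x_0|).\tag{3.9}$$

Evaluate (3.9) at $x_0$ and use (2.6). As $x_0$ is arbitrary and $\delta$ is small,
$$\|w_{l+1}\|\le\tfrac12\|w_l\|+CR_l.$$
In particular $\|w_l\|\le\delta$ persists. Next apply $\chi_0Q_{\tilde\theta}$ to the difference in (3.9), evaluate at $x_0$ and use (2.5). Replacing $Q_{\tilde\theta}$ by $Q_\Theta$ there costs $Cq_l\|w_{l+1}\|$, so
$$\|\chi_0Q_{\Theta(t_{l+1})}w_{l+1}\|\le C(q_l\|w_l\|+R_l).$$
Summing the recursion, with $\gamma=(\log2)/2T$, we arrive at the following.

**Theorem 1.** *Assume (H1) and (H2). For each $n\ge2$ there are $\delta,C>0$ with the following property. If $U(0)=\mathcal U[\phi_0]+w_0$, with $\|\nabla\phi_0\|<\delta$ and $\|w_0\|\le\delta$, then*
$$U=\mathcal U[\phi]+w,\qquad\phi_t=\mathcal G[\phi]+f$$
*for as long as $\|\nabla\phi\|<\delta$, and*
$$\|w(t)\|+\|f(t)\|\le Ce^{-\gamma t}\|w_0\|+C\rho(t),\tag{3.10}$$
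$$\rho(t):=\sup_{s\le t}e^{-\gamma(t-s)}\|\nabla\phi(s)\|\big(\|\nabla\phi(s)\|^n+\|\nabla^n\phi(s)\|\big).$$
*Moreover, for $t\ge T$,*
$$\|\chi_0f(t)\|\le C\Big(\|w_0\|+\sup_{s\le t}\|\nabla\phi(s)\|\Big)e^{-\gamma t}\|w_0\|+C\rho(t).\tag{3.11}$$

The term $\nabla^n\phi$ becomes small by itself. Suppose that, for some $c_0>0$,
$$\operatorname{Re}\lambda(\xi)\le\epsilon-c_0|\xi|^4\quad(|\xi|\le4r),\qquad\|\nabla\phi(t)\|\le\epsilon\quad(t\le t_*).\tag{3.12}$$
Put $\nu=\epsilon^{1/(8d+16)}$ and $\sigma=c_0(r\nu)^4/4$, so that $\sigma^{-d-2}=C\epsilon^{-1/2}$. For small $\epsilon$ we have $\sqrt\epsilon\le\sigma\le\gamma$. Let $h=\|\nabla^n\phi\|$ and $H(t)=\sup_{s\le t}e^{-\sigma(t-s)}h(s)$.

The part $\chi(\xi/\nu)\phi$ contributes at most $C\nu^{n-1}$ to $h$. For the other part, we bound the kernel by $d+1$ derivatives of the symbol:
$$\|(1-\chi(\xi/\nu))e^{t\lambda}\|\le C(\nu^{-1}+t)^{d+1}e^{-3\sigma t}\le C\sigma^{-d-1}e^{-2\sigma t}.$$
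We have $\|\nabla^n\mathcal N\|\le C\epsilon h$ by (2.2), and $\rho\le\epsilon^{n+1}+\epsilon H$. Duhamel's formula for (3.7) gives
$$h(t)\le C\nu^{n-1}+C\epsilon^{-1/2}e^{-\sigma t}(h(0)+\|w_0\|)+C\epsilon^{1/2}H(t).$$
The right side times $e^{\sigma t}$ is nondecreasing, so the same bound holds for $H(t)$. We absorb the last term and insert the result into (3.10).

**Theorem 2.** *Given $M$, take $n\ge1+(8d+16)M$. If (3.12) holds and $\epsilon$ is small, then for $t\le t_*$*
$$\|w(t)\|+\|f(t)\|\le C\epsilon^M+Ce^{-\sqrt\epsilon\,t}(\|w_0\|+\|\nabla^n\phi_0\|),$$
*with $C$ independent of $t_*$.*

## 4. K-dV-Burgers Equation

In this section $k\ne0$, and at $\mu=0$ we assume $D_\parallel=0$, $E_\parallel<0$ and, if $d\ge2$, $D_\perp>0$. For a fixed $K$, let
$$|D_\parallel-\epsilon\tilde D_\parallel|\le K\epsilon^{3/2},\qquad0\le\tilde D_\parallel\le K.\tag{4.1}$$
Put $\eta=\epsilon+|D_\parallel/\epsilon-\tilde D_\parallel|$, which is $O(\epsilon^{1/2})$. By (3.2), for small $r$,
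$$\operatorname{Re}\lambda\le C\epsilon^3-c_0|\xi|^4.\tag{4.2}$$

The slow variables are $X=\epsilon(x_1-ct)$, $Y=\epsilon^bx_\perp$ and $\tilde t=\epsilon^3t$. The two scalings of [2] correspond to $b=2$, $\tilde D_\perp=0$ and to $b=3/2$, $\tilde D_\perp=D_\perp$. Let $\Phi$ solve
$$\Phi_{\tilde t}=\tilde D_\parallel\Phi_{XX}+\tilde D_\perp\nabla_Y^2\Phi+A\Phi_{XXX}+N_\parallel\Phi_X^2\tag{4.3}$$
for $0\le\tilde t\le\tilde t_*\le K$, with $\|\nabla\Phi\|_{H^s}\le K$. Each slow spatial variable ranges over $\mathbb R$ or over a fixed circle. Given $M\ge3$, put $M'=M+2d+4$ and $n=1+(8d+16)M'$.

We first improve $\Phi$. Substituting $\phi=\epsilon\Phi$ into $\phi_t=\sum_{j\le n}g_j$ gives (4.3) plus $\eta$ times a polynomial in the derivatives of $\Phi$, with bounded coefficients and no constant term. The linearization of (4.3) about $\Phi$, with zero data and a source in $H^j$, is solvable in $H^j$ by the usual energy estimate, uniformly in $\tilde D_\parallel,\tilde D_\perp\ge0$.

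Thus a residual $O(\eta^j)$ is removed by a correction $O(\eta^j)$, and a residual $O(\eta^{j+1})$ remains. Each step costs finitely many derivatives. If $s$ is large, then after $2M'$ steps we have $\tilde\Phi=\Phi+O(\eta)$ in $C^{2n+2}$, with $\tilde\Phi(0)=\Phi(0)$ and residual $O(\epsilon^{M'})$.

Put $\phi_a=\chi[\epsilon\tilde\Phi]$. Both $1-\chi$ and the Taylor remainder of $\lambda$ vanish to order $n+1$. Hence
$$\|\partial_t\phi_a-\mathcal G[\phi_a]\|\le C\epsilon^{M'},\qquad\|\nabla^j\phi_a\|\le C\epsilon^{1+j}\quad(1\le j\le n).$$

Apply Theorem 1 with $\phi_0=\phi_a(0)$ and $\|w_0\|\le\epsilon^{M'}$, and put $\psi=\phi-\phi_a$. As long as $\|\psi\|\le\epsilon^3$, Theorem 2 gives $\|w\|+\|f\|\le C\epsilon^{M'}$. Since $\zeta\psi=\psi$, we can write
$$\psi_t=\zeta^2\lambda\psi+\chi\sum_{|\beta|\ge1}a_\beta\,\partial^\beta\zeta\psi+f_1,$$
$$\|a_\beta\|\le C\epsilon^2,\qquad\|\nabla a_\beta\|\le C\epsilon^3,\qquad\|f_1\|\le C\epsilon^{M'}.$$

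The error need not be localized, so we use the weight $\varrho=(1+\epsilon^6|x-x_0|^2)^{-d}$. It satisfies
$$|\varrho(x)-\varrho(y)|\le C\epsilon^3(1+|x-y|)^{2d+1}\varrho(y).$$
Therefore $\|[\varrho,m]v\|_{L^2}\le C\epsilon^3\|\varrho v\|_{L^2}$ for each smooth compactly supported symbol $m$. With $u=\varrho\psi$ and $\tilde u=\zeta u$, (4.2) gives
$$\tfrac12\tfrac d{dt}\|u\|_{L^2}^2\le C\epsilon^3\|u\|_{L^2}^2-c_0\|\nabla^2\tilde u\|_{L^2}^2+\sum_\beta(\chi\tilde u,a_\beta\partial^\beta\tilde u)+\|u\|_{L^2}\|\varrho f_1\|_{L^2}.$$

For $|\beta|=1$ we use
$$(\tilde u,a_\beta\partial^\beta\tilde u)=-\tfrac12(\tilde u,\tilde u\,\partial^\beta a_\beta),\qquad\|(\chi-1)\tilde u\|_{L^2}\le C\|\nabla\tilde u\|_{L^2}.$$
For $|\beta|\ge2$ we integrate by parts once and use that $\tilde u$ has bounded spectrum. The sum is then at most
$$C\epsilon^3\|u\|_{L^2}^2+C\epsilon^2\|\nabla\tilde u\|_{L^2}^2\le C\epsilon^3\|u\|_{L^2}^2+c_0\|\nabla^2\tilde u\|_{L^2}^2.$$

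Gronwall's inequality yields $\|u\|_{L^2}\le C\epsilon^{M'-3-3d/2}$. Finally $|\psi(x_0)|=|\zeta\psi(x_0)|\le C\|u\|_{L^2}$ for every $x_0$. So $\|\psi\|\le C\epsilon^{M+1}$, and the bound $\epsilon^3$ is never reached.

**Theorem 3.** *Under the assumptions of this section, for each $M\ge3$ there is a finite $s$ such that the following holds for small $\epsilon$. Every solution with $\|U(0)-\mathcal U[\phi_a(0)]\|\le\epsilon^{M+2d+4}$ satisfies*
$$\|U(t)-\mathcal U[\phi_a(t)]\|\le\epsilon^M,\qquad0\le t\le\tilde t_*\epsilon^{-3}.\tag{4.4}$$
*Here $\partial_{x_1}\phi_a=\epsilon^2(\Phi_X+O(\eta))$, and in particular $\|U-U_0(\theta+\epsilon\Phi)\|\le C\epsilon\eta$.*

The K-dV equation is the case $\tilde D_\parallel=\tilde D_\perp=0$.

On the unstable side, the exponent $3/2$ in (4.1) is optimal for (4.4). Let $D_\parallel\le-\epsilon^a$ with $0<a<3/2$. Then $\sigma=\max_{|\xi|\le2r}\operatorname{Re}\lambda\ge\epsilon^{2a}/C$. Choose $\xi$ with $\xi_1/k$ rational and $\operatorname{Re}\lambda(\xi)\ge\sigma-\epsilon^3$. Perturb $U_0$ by the periodic function $v_0=\epsilon^{M'}\operatorname{Re}(e^{i\xi\cdot x}p)$, with any $M'$.

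In the root mean square norm $|\cdot|_2$, the Bloch decomposition of Section 2 bounds the linear evolution by $Ce^{\sigma t}$. If $v=U-U_0$ obeyed $\|v\|\le\epsilon^3$, Gronwall's inequality would give
$$|v(t)-S(t)v_0|_2\le C\epsilon^3t\,e^{(\sigma+C\epsilon^3)t}|v_0|_2.$$
At a small fixed value of $\epsilon^3t$ this implies $|v|_2\ge\frac12e^{\sigma t}|v_0|_2$, which tends to infinity as $\epsilon\to0$. Thus (4.4) fails even for $\Phi=0$.

## 5. Non-isotropic Kuramoto-Sivashinsky Equation

Now let $k\ne0$ and $d\ge2$. At $\mu=0$ we assume $D_\perp=0$, $D_\parallel>0$ and $E<0$. Let
$$|D_\perp|\le K\epsilon^2,\qquad U(0)=U_0(\theta)+w_0,\qquad\|w_0\|\le K\epsilon^2.\tag{5.1}$$
The continuous function $w_0$ is otherwise arbitrary. Let $\psi_*$ be the mild solution of
$$\psi_t+c\psi_{x_1}=D_\parallel\psi_{x_1x_1}+D_\perp\nabla_\perp^2\psi+G\nabla_\perp^2\psi_{x_1}+E\nabla_\perp^4\psi+N_\perp|\nabla_\perp\psi|^2\tag{5.2}$$
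with $\psi_*(x,0)=\hat U(\theta(x,0))\cdot w_0(x)$. We write $\nabla_*=\nabla_\perp$, so that the argument can be reused in Section 6, and suppose that
$$\|\nabla_*\psi_*(t)\|\le K\epsilon^2t^{-1/4},\qquad0<t\le t_*\le K\epsilon^{-4}.\tag{5.3}$$
This is a bound on the phase equation alone, and it is free of $\epsilon$ in the slow variables. After enlarging $K$, it holds for all data (5.1) up to a time of order $\epsilon^{-4}$, by a contraction argument based on (5.7) below. Put $\tau=1+t$, and note that $\epsilon\le C\tau^{-1/4}$.

Apply Theorem 1 with $n=8$ and $\phi_0=0$. With $\psi=\phi$, $\Lambda=\lambda$ and $\mathcal Q=\mathcal N$, we have
$$\psi_t=\Lambda\psi+\chi\mathcal Q[\psi]+f,\qquad\psi(0)=0.\tag{5.4}$$
For $\|\nabla\psi\|\le\epsilon$,
$$\big\|\mathcal Q-N_\perp|\nabla_*\psi|^2\big\|\le C\|\nabla\psi\|(\|\nabla^2\psi\|+\epsilon\|\nabla\psi\|)+C\|(\nabla-\nabla_*)\psi\|^2.\tag{5.5}$$

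Let $\Lambda_*$ be the linear symbol of (5.2), and put $\Gamma_t=\zeta e^{t\Lambda}$ and $\Gamma^*_t=e^{t\Lambda_*}$. For $t\le K\epsilon^{-4}$ we claim that
$$\|\nabla^j\Gamma_t\|\le C\tau^{-j/4},\qquad\|(\nabla-\nabla_*)\Gamma_t\|\le C\tau^{-1/2},\tag{5.6}$$
$$\|\nabla_*^j\Gamma_t^*\|\le Ct^{-j/4},\qquad\|\nabla_*^j(\chi\Gamma_t-\Gamma_t^*)\|\le Ct^{-(j+1)/4}.\tag{5.7}$$
Remove the common drift and put $\tilde\xi=(t^{1/2}\xi_1,t^{1/4}\xi_\perp)$. Neither operation changes the $L^1$ norm of a kernel. Then $t\Lambda_*$ is a polynomial in $\tilde\xi$ with bounded coefficients and real part at most $C-c_0|\tilde\xi|^2$.

For $t\ge1$, (3.2) gives the same bound on $\operatorname{Re}t\Lambda$ on the support of $\zeta$. It also bounds $t(\Lambda-\Lambda_*)$ and each of its $\tilde\xi$-derivatives by $t^{-1/4}$ times a polynomial. The latter bound holds for $1-\chi$ as well. The rescaled symbols therefore obey the claimed estimates in every Schwartz seminorm, and hence so do the $L^1$ norms of their kernels. For $t\le1$, the kernels of $\Gamma_t$ are bounded in the Schwartz space. This proves (5.6) and (5.7).

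We work on an interval where
$$\|\nabla\psi\|\le K_1\epsilon^2\tau^{-1/4}.\tag{5.8}$$
The constant $K_1$ is chosen at the end, and $C$ may depend on it. Of the gradient of $\phi$ we use only that $\|\nabla\phi\|\le C\epsilon$ and that $\nabla(\phi-\psi)$ is constant.

*Higher derivatives.* Let $H=\sup e^{-\kappa_0\epsilon^4t}\tau^{5/4}\|\nabla^5\psi\|$, with a large constant $\kappa_0$. By (3.10),
$$\|f\|\le C(\epsilon^2+\epsilon He^{\kappa_0\epsilon^4t})\tau^{-5/4}.$$
In Duhamel's formula we put four derivatives on $\mathcal Q$ when $s>t/2$ and use (2.2). This gives
$$\begin{aligned}\|\nabla^5\psi(t)\|\le{}&C\tau^{-5/4}\int_0^{t/2}\epsilon^4s^{-1/2}ds+C\epsilon^2\int_{t/2}^t(t-s)^{-1/2}\|\nabla^5\psi\|\,ds\\&+C\int_0^t(1+t-s)^{-5/4}\|f\|\,ds.\end{aligned}$$
Hence $H\le C\epsilon^2+C(\kappa_0^{-1/2}+\epsilon)H$, and so $H\le C\epsilon^2$. It follows that
$$\rho\le C\epsilon^3\tau^{-5/4},\qquad\|w\|+\|f\|\le C\epsilon^2\tau^{-5/4}.\tag{5.9}$$

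Interpolation gives $\|\nabla^2\psi\|\le C\epsilon^2\tau^{-1/2}$. Duhamel's formula and the second bound in (5.6) give the same estimate for $(\nabla-\nabla_*)\psi$. The right side of (5.5) is therefore at most $C\epsilon^4\tau^{-3/4}$.

*The initial phase.* The forcing supplies the initial value of $\psi_*$, in the sense that
$$\Big\|\nabla_*^j\Big(\int_0^t\Gamma_{t-s}f\,ds-\Gamma_t^*\psi_*(0)\Big)\Big\|\le C\epsilon^2t^{-(j+1)/4},\qquad j=0,1.\tag{5.10}$$
This is immediate for $t\le T$. For $t>T$, by (3.7), the part $s<T$ of the integral equals
$$\Gamma_t\,m\,Q_{\Theta(0)}w_0,\qquad m=T^{-1}\int_0^Te^{s(\lambda-\Lambda)}ds.$$
The symbol $\chi(m\hat p-\hat U)$ vanishes at $\xi=0$. So $mQ_{\Theta(0)}w_0-\chi\psi_*(0)$ is the divergence of a field of size $O(\epsilon^2)$, and (5.6) and (5.7) handle this part.

For $s>T$, (3.11) and (5.9) give $\|\chi_0f\|\le C\epsilon^3(1+s)^{-5/4}$, which contributes $C\epsilon^3\tau^{-j/4}$. Since $1-\chi_0$ vanishes near zero, (5.6) with five derivatives bounds the contribution of $(1-\chi_0)f$ by $C\epsilon^2\tau^{-5/4}$. This proves (5.10).

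*Comparison.* The difference $z=\psi-\psi_*$ is the expression in parentheses in (5.10) plus
$$\int_0^t\Big\{\chi\Gamma_{t-s}(\mathcal Q-N_\perp|\nabla_*\psi|^2)+N_\perp(\chi\Gamma_{t-s}-\Gamma^*_{t-s})|\nabla_*\psi|^2+N_\perp\Gamma^*_{t-s}\big[\nabla_*(\psi+\psi_*)\cdot\nabla_*z\big]\Big\}ds.$$
After $j\le1$ derivatives $\nabla_*$, the first two terms contribute $C\epsilon^4t^{(1-j)/4}\le C\epsilon^2t^{-(j+1)/4}$. Thus
$$\|\nabla_*^jz(t)\|\le C\epsilon^2t^{-(j+1)/4}+C\epsilon^2\int_0^t(t-s)^{-j/4}s^{-1/4}\|\nabla_*z(s)\|\,ds.$$

The quantity $J=\sup e^{-\kappa_0\epsilon^4t}t^{1/2}\|\nabla_*z\|$ is finite. From $e^{-y}\le y^{-1/2}$ we get $J\le C\epsilon^2+C\kappa_0^{-1/2}J$. Taking a new, larger $\kappa_0$, and then treating $j=0$, we find
$$\|\nabla_*^jz(t)\|\le C\epsilon^2t^{-(j+1)/4},\qquad j=0,1.\tag{5.11}$$

It remains to recover (5.8). For $t\le\epsilon^{-1/2}$, (3.10), (5.4) and (5.9) give
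$$\|\nabla\psi\|\le C_1\epsilon^2\tau^{-1/4}+C\epsilon^3t,$$
with $C_1$ independent of $K_1$. For $t\ge\epsilon^{-1/2}$, (5.3), (5.11) and the bound on $(\nabla-\nabla_*)\psi$ give
$$\|\nabla\psi\|\le K\epsilon^2t^{-1/4}+C\epsilon^2t^{-1/2}.$$
With $K_1=1+\max(C_1,K)$ and $\epsilon$ small, (5.8) is strict, so it persists up to $t_*$. Combining (3.5), (5.8), (5.9) and (5.11), and using $\psi,\psi_*=O(\epsilon^2)$ for $t\le1$, we obtain the following.

**Theorem 4.** *Under the assumptions of this section, for each $K$ there are $C,\epsilon_0>0$ such that (5.1) and (5.3) imply, for $\epsilon\le\epsilon_0$,*
$$\|U(t)-U_0(\theta+\psi_*(t))\|\le C\epsilon^2(1+t)^{-1/4},\qquad0\le t\le t_*.$$

On the K-S time scale the modulation has size $\epsilon^2$ and the error is $O(\epsilon^3)$.

## 6. Benney Equation in Any Dimension

Here the reference state is a uniform oscillation, $k\equiv0$, and the small wave number $\kappa$ is carried by the phase. Then
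$$\lambda=-D_\perp|\xi|^2+E|\xi|^4+O(|\xi|^6).$$
We assume $D_\perp=0$ and $E<0$ at $\mu=0$, and take
$$|D_\perp|\le K\epsilon^2,\qquad|\kappa|\le K\epsilon.\tag{6.1}$$

By reflection symmetry, $u_j$ and $g_j$ vanish for odd $j$. Define $Z$ by $\mathcal LZ=N_\perp U_0'-DU_0''$ and $\langle\hat U\cdot Z\rangle=0$. Then (3.1) gives
$$u_2=W\nabla^2\phi+Z|\nabla\phi|^2,\qquad g_2=D_\perp\nabla^2\phi+N_\perp|\nabla\phi|^2,$$
$$g_4=\Big\langle\hat U\cdot\Big\{D\big[\nabla^2u_2+2\nabla\phi\cdot\nabla u_2'+u_2'\nabla^2\phi+u_2''|\nabla\phi|^2\big]+\tfrac12F''(u_2,u_2)-g_2u_2'\Big\}\Big\rangle.$$

Take $n=8$ and $\phi_0=\kappa x_1$. The profile (3.4) of $\phi_0$ is $\bar U(\Theta)$, where $\bar U=U_0+\kappa^2Z+O(\kappa^4)$. Put
$$\Omega=\omega-\mathcal N[\kappa x_1],\qquad\bar c=\partial_\kappa\Omega,\qquad\phi=\kappa x_1+(\omega-\Omega)t+\psi.$$
Then $\Theta=\bar\theta+\psi$, with $\bar\theta=\kappa x_1-\Omega t+\text{const}$.

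Let $\ell(\xi)$ be the symbol of the linearization of $\mathcal N$ at $\kappa x_1$, and let $\mathcal Q$ be the nonlinear remainder. Then $\psi$ solves (5.4) with $\Lambda=\lambda+\chi\ell$, and (5.5) holds with $\nabla_*=\nabla$. Keeping the drift, all of $g_2$, and the linearization of $g_4$, we get
$$\psi_t+\bar c\psi_{x_1}=\bar D\nabla^2\psi+\bar D'\psi_{x_1x_1}+\bar G\nabla^2\psi_{x_1}+E\nabla^4\psi+N_\perp|\nabla\psi|^2,\tag{6.2}$$
where
$$\begin{gathered}\bar D=D_\perp+\kappa^2\big\langle\hat U\cdot\{D(Z'+W'')+F''(W,Z)-D_\perp Z'-N_\perp W'\}\big\rangle,\\ \bar D'=4\kappa^2\langle\hat U\cdot DZ'\rangle,\qquad\bar G=2\kappa\langle\hat U\cdot D(Z+W')\rangle.\end{gathered}\tag{6.3}$$

Let $\Lambda_*$ be the linear symbol of (6.2). The monomials of $\ell$ omitted from it have the form $\kappa^i\xi^\beta$ with $i+|\beta|\ge6$. The rest of $\Lambda-\Lambda_*$ vanishes to sixth order at $\xi=0$. Real terms have even $|\beta|$ and hence even $i$, so $\operatorname{Re}\Lambda\le C\epsilon^4-c_0|\xi|^4$.

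The proof of (5.6) and (5.7) therefore applies with $\tilde\xi=t^{1/4}\xi$. Also $\nabla(\phi-\psi)=\kappa e_1$ is constant and $O(\epsilon)$. These are all the properties used in Section 5, so we arrive at the following.

**Theorem 5.** *Under the assumptions of this section, let $U(0)=\bar U(\bar\theta)+w_0$ with $\|w_0\|\le K\epsilon^2$. Let $\psi_*$ solve (6.2) with $\psi_*(0)=\hat U(\bar\theta)\cdot w_0$, and let it satisfy (5.3) with $\nabla_*=\nabla$. Then, for small $\epsilon$,*
$$\|U(t)-\bar U(\bar\theta+\psi_*(t))\|\le C\epsilon^2(1+t)^{-1/4},\qquad0\le t\le t_*.$$

For $\kappa=0$ this justifies the isotropic K-S equation.

Since the data in Theorems 4 and 5 are arbitrary, the theorems can be restarted, as in Schneider's pseudo-orbit argument [8]. Consider either Theorem 5 with $d=1$ and $\kappa=0$, or Theorem 4 with $d=2$ and data of period $2\pi/|k|$ in $x_1$. Suppose that $N_\perp\ne0$ at $\mu=0$, that $D_\perp=-\epsilon^2$, and that the data have period $L/\epsilon$ in $x_d$.

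In the second case we may replace $\psi_*(0)$ by its mean over $x_1$, because the proof of (5.10) sees only $\chi\psi_*(0)$. In both cases $\psi_*=\epsilon^2\Phi(\epsilon x_d,\epsilon^4t)$, where $\Phi$ is $L$-periodic and
$$\Phi_{\tilde t}=-\Phi_{YY}+E\Phi_{YYYY}+N_\perp\Phi_Y^2.$$
Solutions of this equation are global, and $\Phi_Y$ enters a fixed ball of $L^2$ in a time that is uniform on bounded sets [11].

Together with local smoothing, this gives (5.3), with a larger constant, on each bounded slow interval. It also gives $R_0$, independent of $K$, and $\tilde t_0(K)\ge1$ such that $\max\Phi-\min\Phi\le R_0$ at time $\tilde t_0$. By continuous dependence on the coefficients, both facts hold uniformly for small $\mu$.

At time $\tilde t_0\epsilon^{-4}$ the solution is thus within $(R_0\|U_0'\|+1)\epsilon^2$ of a translate of $U_0$. We take $K\ge R_0\|U_0'\|+1$ and iterate.

**Corollary.** *In these two periodic settings, for small $\epsilon$ and $\mu$, every solution with $\|w_0\|\le K\epsilon^2$ exists for all time and stays within $C\epsilon^2$ of the translates of $U_0$. The K-S approximation can be restarted at any time.*

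## 7. Complex Ginzburg-Landau Equation

Let us verify the hypotheses for
$$\Psi_t=\Psi+(1+i\alpha)\nabla^2\Psi-(1+i\beta)|\Psi|^2\Psi,\qquad\alpha,\beta\in\mathbb R.$$
The plane waves $ae^{i\theta}$ have $a^2=1-k^2$ and $\omega=\beta a^2+\alpha k^2$. After factoring out $e^{i\theta}$, the linearization has constant coefficients. Its growth rates $\sigma$ obey
$$\tilde\sigma^2+2a^2\tilde\sigma+y(y+2\beta a^2)=0,\qquad\tilde\sigma=\sigma+|\xi|^2+2ik\alpha\xi_1,\quad y=\alpha|\xi|^2-2ik\xi_1.\tag{7.1}$$
Expanding the root through zero, we find
$$D_\perp=1+\alpha\beta,\qquad D_\parallel=D_\perp-2k^2(1+\beta^2)/a^2.\tag{7.2}$$
The dispersion relation gives $N_\parallel=N_\perp=\beta-\alpha$.

For $\alpha=\beta=0$ and $k^2=1/3$, the roots are $-|\xi|^2-a^2\pm(a^4+4k^2\xi_1^2)^{1/2}$. They are negative, apart from a simple zero at $\xi=0$, and $E_\parallel=-3/4$. Hence Theorem 3 applies in every dimension near the Eckhaus boundary for small $\alpha,\beta$. On that boundary $A=2k(\beta-\alpha)/a^2$. In one dimension the hypotheses hold throughout the sideband region of [7], as is checked there.

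For $k=0$ and $1+\alpha\beta=0$, (7.1) becomes
$$\sigma^2+2(1+|\xi|^2)\sigma+(1+\alpha^2)|\xi|^4=0.$$
Since $\omega=\beta\ne0$, (H1) and (H2) hold, and $E<0$. Theorem 5 and the Corollary therefore apply along the whole Benjamin-Feir line. The restrictions to $\alpha^2<1/2$ and to even data in [6] are not needed.

Here $Z=-\frac12(1+i\beta)e^{i\theta}$, $W=\alpha Z$, and $\langle\hat U\cdot ze^{i\theta}\rangle=\operatorname{Im}z-\beta\operatorname{Re}z$. So (3.3) and (6.3) give
$$\bar D=1+\alpha\beta,\quad\bar D'=-2\kappa^2(1+\beta^2),\quad\bar G=-2\kappa\alpha(1+\beta^2),\quad E=-\tfrac12\alpha^2(1+\beta^2).$$

For fixed $k\ne0$, (7.2) shows that $D_\perp=0$ forces $D_\parallel<0$. The non-isotropic K-S equation computed in [2] for the cGL equation is thus backward parabolic in $x_1$. An example for Theorem 4 is obtained by adding an inhibitor:
$$\Psi_t=(1+i\alpha)\nabla^2\Psi+4\Psi-|\Psi|^2\Psi-4\Xi,\qquad\Xi_t=8(\nabla^2\Xi-\Xi+\Psi).$$

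At $\alpha=0$ take $\Psi=2\Xi=e^{ix_1}$. For $\operatorname{Re}\sigma\ge0$ we can eliminate $\Xi$. The two sideband amplitudes $u_\pm$ then satisfy
$$b_\pm u_\pm+u_++u_-=0,\qquad b_\pm=\sigma+s_\pm-3+\frac4{1+s_\pm+\sigma/8},\quad s_\pm=|e_1\pm\xi|^2.$$
Hence $\sum b_\pm|u_\pm|^2+|u_++u_-|^2=0$. Since $\operatorname{Im}b_\pm$ has the sign of $\operatorname{Im}\sigma$, the rate $\sigma$ is real. For $\sigma\ge0$, $b_\pm$ increases strictly from $(s_\pm-1)^2/(1+s_\pm)$. This forces $\sigma=0$, $u_+=-u_-$ and $\xi=0$, which is (H2).

The determinant $b_+b_-+b_++b_-$ has a simple zero there, which is (H1). Its expansion gives $D_\perp=0$, $D_\parallel=16/7$ and $E=-4/7$.

Take $\mu=(\alpha,k-1)$. At $\alpha=0$, $D_\perp$ is a positive multiple of $1-4/(1+k^2)^2$, so $D_\perp=0$ defines a curve $k(\alpha)$. The dispersion relation is
$$\omega=\frac{\alpha k^2}{1-\frac12(1+k^2)^{-2}}+O(\alpha^3),$$
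and it gives $N_\perp=-48\alpha/49+O(\alpha^2)$ on that curve. For small $\alpha\ne0$, Theorem 4 thus applies with a nonzero nonlinear term.

## 8. Concluding Remarks

Let us compare the present argument with the derivation in [2]. There a scaling is chosen first, and secular terms are absorbed into the phase order by order. Here the actual deviation of the solution is absorbed, once in each time $T$, before any scaling is chosen. The reaction-diffusion system is therefore estimated only once, in Theorem 1, and each phase equation requires only a scalar argument.

The coefficients of [2] are confirmed, but its smallness conditions on $D_\parallel$ and $D_\perp$ must be supplemented by sign conditions. In particular, $D_\parallel=O(\epsilon)$ alone does not imply (4.4).

Two limitations remain. Theorem 3 requires initial data close to a prepared profile, whereas Theorems 4 and 5 do not. Also, we obtain validity for all time only in the periodic settings of the Corollary.
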